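\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ph}{\varphi}
\newcommand{\pmu}{{\pm1}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\Tor}{Tor}

\title[Cohomology of Artin groups of type $B_n$]{Cohomology of Artin groups
of type $B_n$\\ from one short exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Artin group $G_{B_n}$ and its rank one representation over
$\Q[q^\pmu,t^\pmu]$ in which the last standard generator acts by $-t$ and the
others by $-q$. Callegaro, Moroni and Salvetti determined the cohomology of
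this representation, using a spectral sequence built on the cohomology of the
braid groups. We give a short proof of their theorem, including the module
structure over both variables, which uses neither of these tools.

The proof rests on a short exact sequence of modules over the algebra of
$q$--divided powers. It reduces the computation to complexes of rank one
modules in which every second differential is zero. As a corollary of the
method we also recover the one-parameter cohomology of the braid groups.
\end{abstract}

\maketitle

\section{Introduction}

For trivial coefficients, the cohomology of the braid groups is known from the
work of Fuks \cite{Fu}, F~Cohen \cite{Co} and Va{\u\i}n{\v s}te{\u\i}n
\cite{Va}, and that of the Artin groups of type $B_n$ from the work of
Goryunov \cite{Go}; see Weinstein \cite{We} for a recent algebraic treatment.
With coefficients in $\Q[q^\pmu]$, the braid groups were treated by Frenkel
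\cite{Fr}, Markaryan \cite{Ma} and De Concini, Procesi and Salvetti
\cite{DPS}, and the other finite types by De Concini, Procesi, Salvetti and
Stumbo \cite{DPSS}. Paolini and Salvetti \cite{PS} later approached these
one-parameter computations through discrete Morse theory.

In type $B_n$ there is a second parameter. The cohomology of $G_{B_n}$ over
$\Q[q^\pmu,t^\pmu]$ is the main result of Callegaro, Moroni and Salvetti
\cite[Theorem 3.1]{CMS1}. The argument is sketched there and carried out in
\cite{CMS2}, and it is the only earlier proof of the full statement known to
us. It starts from the computation for braid groups in \cite{DPS}, with
explicit cocycles. It then follows these cocycles through the higher
differentials of a spectral sequence, and it handles the top degree by
factoring an ideal generated by $(q,t)$--binomials.

In this paper we prove the same theorem (Theorem \ref{t:main}) without any of
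these three steps. The cohomology is a $\Tor$ module over the algebra $D$ of
$q$--divided powers. Let $x\in D$ be the generator of weight one. The
observation that makes the proof short is that the positive part of $D/xD$ is
a direct sum of \emph{cyclic} $D$--modules, one for each cyclotomic polynomial
$\ph_d$ with $d\ge2$ (Lemma \ref{l:ses}). The summand for $\ph_d$ is resolved
by multiplying alternately by $x$ and $x^{d-1}$. One of these two maps always
becomes zero in the computation; which one depends on whether $d$ divides $n$.
This accounts for the two families of summands in the theorem.

The use of $D$ is not new. Markaryan \cite{Ma} identified the complex of the
braid groups with the bar complex of $D$, and showed that modulo $\ph_d$ this
algebra is a polynomial algebra tensored with a truncated one; see also
Callegaro \cite{Ca} and Ellenberg, Tran and Westerland \cite{ETW}. The closest
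work in method is that of Hoang \cite{Ho}. It expresses the homology of
$G_{B_n}$ through a bimodule over a quantum shuffle algebra, and computes it
when the two parameters are given values in a field of characteristic zero.
Proposition \ref{p:tor} below is a variant of these descriptions, and the
periodic resolution over a truncated polynomial algebra is classical. What we
add is Lemma \ref{l:ses} and its use. It lets us work over
$\Q[q^\pmu,t^\pmu]$ throughout, so that the module structure does not have to
be reconstructed from specializations.

Apart from standard facts on Coxeter groups and on $\Tor$, the only result we
quote is the general description of the Salvetti complex (Theorem
\ref{t:salvetti}), which is also the starting point of \cite{CMS1,CMS2}.

\section{Preliminary results}

This section sets up the notation and collects the facts needed later. We work
over $R=\Q[q^\pmu,t^\pmu]$, and $n\ge1$ is an integer.

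\subsection{Coxeter groups and Artin groups}

The Coxeter graph $B_n$ is a path with nodes $1,\dots,n$ whose last edge has
label $4$; its first $n-1$ nodes span the graph $A_{n-1}$. Write $W$ for its
Coxeter group, with generators $s_1,\dots,s_n$, and $G_{B_n}$ for its Artin
group (see Bourbaki \cite{Bo}). Let $R_{q,t}$ be the $G_{B_n}$--module $R$ on
which the first $n-1$ standard generators act by $-q$ and the last by $-t$.

For $w\in W$, take a reduced word and replace $s_1,\dots,s_{n-1}$ by $q$ and
$s_n$ by $t$. The resulting monomial depends only on $w$. For
$\Gamma\subset\{1,\dots,n\}$, let $W_\Gamma(q,t)$ be the sum of these
monomials over the subgroup generated by the $s_j$ with $j\in\Gamma$.

We need the following case of a theorem which holds for all finite Coxeter
groups and all coefficients (see also Squier \cite{Sq}).

\begin{teo}[Salvetti \cite{Sa}, De Concini and Salvetti \cite{DS}]
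\label{t:salvetti}
Let $C_n^*$ be the free $R$--module on the subsets
$\Gamma\subset\{1,\dots,n\}$, with $\Gamma$ in degree $|\Gamma|$ and with
coboundary
\[
\delta\Gamma=\sum_{j\notin\Gamma}(-1)^{|\{i\in\Gamma\,:\,i<j\}|}\,
\frac{W_{\Gamma\cup\{j\}}(q,t)}{W_\Gamma(q,t)}\,(\Gamma\cup\{j\}).
\]
Then $H^*(G_{B_n},R_{q,t})\cong H^*(C_n^*)$ as $R$--modules. The same formula,
on subsets of $\{1,\dots,n-1\}$, computes the cohomology of the braid group
$\mathrm{Br}_n=G_{A_{n-1}}$, with all standard generators acting by $-q$.
\end{teo}

\subsection{$(q,t)$--weighted Poincar\'e series}

Put
\[
[m]=\frac{q^m-1}{q-1},\quad [m]!=[1]\cdots[m],\quad
\qbin{m}{a}=\frac{[m]!}{[a]!\,[m-a]!},\quad u_k=1+q^kt.
\]
The weighted Poincar\'e polynomials of types $A_{m-1}$ and $B_m$ are,
respectively,
\begin{equation}\label{e:poincare}
[m]!\qquad\text{and}\qquad [m]!\,u_0u_1\cdots u_{m-1}
\end{equation}
(Macdonald \cite{Mac}, Reiner \cite{Re}). Indeed, the minimal coset
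representatives for the subgroup $\langle s_2,\dots,s_m\rangle$ in type $B_m$
are the $2m$ terminal subwords of $s_1\cdots s_{m-1}s_ms_{m-1}\cdots s_1$,
the empty word included. Their monomials add up to $[m]u_{m-1}$. The $m$
shortest ones are the representatives in type $A_{m-1}$, and their monomials
add up to $[m]$. Induction on $m$ gives \eqref{e:poincare}.

\subsection{Cyclotomic quotients}

Let $\ph_d=\ph_d(q)$ be the $d$--th cyclotomic polynomial. For $d\ge2$ set
\[
R_d=R/(\ph_d),\qquad \{d\}_k=R_d/(u_k),\qquad
P_d=\bigoplus_{k=0}^{d-2}\{d\}_k,
\]
and let $\{1\}_k=R/(u_k)$. The ring $R_d$ is a Laurent polynomial ring in $t$
over a cyclotomic field, hence a domain. For $m\ge d\ge2$ we also set
\[
c_{m,d}=\frac{[d]}{\ph_d}\qbin{m}{d}\in R.
\]

\begin{lem}\label{l:cyc}
Let $m\ge1$ and $d\ge2$.
\begin{enumerate}
\item[(a)] In $R_d$, the element $[m]$ is zero if $d\mid m$ and a unit
otherwise.
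\item[(b)] Reduction gives $R/([m])\cong\bigoplus_{e\mid m,\,e\ge2}R_e$. The
submodule killed by $\ph_d$ is the summand $R_d$ if $d\mid m$, and is zero
otherwise.
\item[(c)] If $d\mid m$, then $c_{m,d}$ is a unit in $R_d$.
\item[(d)] In $R_d$, the element $u_k$ is nonzero and depends only on $k$
modulo $d$. We have $R_d/(u_0\cdots u_{d-2})\cong P_d$, and $u_{d-1}$ acts
invertibly on $P_d$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $[m]=\prod_{e\mid m,\,e\ge2}\ph_e$, and distinct cyclotomic
polynomials are comaximal in $\Q[q]$. This gives (a) and (b). For (c), write
\[
c_{m,d}=\frac{[m]}{\ph_d}\cdot\frac{[m-1]\cdots[m-d+1]}{[1]\cdots[d-1]}
\]
and note that no factor is divisible by $\ph_d$. In (d), the first assertion
is clear since $q^d=1$ in $R_d$. If $k\not\equiv l\pmod d$, then
$q^lu_k-q^ku_l=q^l-q^k$ is a unit of $R_d$. So $u_0,\dots,u_{d-1}$ are
pairwise comaximal, and the rest follows.
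\end{proof}

\section{The cohomology of $G_{B_n}$}

We now state the theorem and prove it. In all sums $d\ge2$.

\begin{teo}[Callegaro, Moroni and Salvetti \cite{CMS1,CMS2}]\label{t:main}
There are isomorphisms of $R$--modules
\[
H^i(G_{B_n},R_{q,t})\cong
\begin{cases}
\displaystyle \{1\}_{n-1}\oplus\bigoplus_{d\mid n}\ \bigoplus_{k=0}^{d-2}\{d\}_k
 &\text{if } i=n,\\[3ex]
\displaystyle \bigoplus_{d\mid n,\ d\le\frac{n}{j+1}}\ \bigoplus_{k=0}^{d-2}\{d\}_k
 &\text{if } i=n-2j,\ j\ge1,\\[3.5ex]
\displaystyle \bigoplus_{d\nmid n,\ d\le\frac{n}{j+1}}\{d\}_{n-1}
 &\text{if } i=n-2j-1,\ j\ge0.
\end{cases}
\]
\end{teo}

Let $F$ be the field of fractions of $R$. In the polynomial ring $F[x]$,
divide the powers of $x$ by the polynomials \eqref{e:poincare}:
\[
x_a=\frac{x^a}{[a]!},\qquad y_b=\frac{x^b}{[b]!\,u_0\cdots u_{b-1}},\qquad
D=\bigoplus_{a\ge0}Rx_a,\qquad M=\bigoplus_{b\ge0}Ry_b.
\]
Then
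\begin{equation}\label{e:product}
x_ax_b=\qbin{a+b}{a}x_{a+b},\qquad
x_ay_b=\qbin{a+b}{a}u_b\cdots u_{a+b-1}\,y_{a+b}.
\end{equation}
So $D$ is a commutative $R$--algebra, the algebra of \emph{$q$--divided
powers}, and $M$ is a $D$--module. For $x=x_1$ and $b\ge1$ the formulas read
\begin{equation}\label{e:x}
x\,x_{b-1}=[b]\,x_b,\qquad x\,y_{b-1}=[b]\,u_{b-1}\,y_b.
\end{equation}
We call the degree in $x$ the \emph{weight}. For a graded $D$--module $N$, we
write $N_m$ for its part of weight $m$, and $N(-d)$ for $N$ with all weights
raised by $d$. We regard $R$ as the $D$--module $D/D_+$, where
$D_+=\bigoplus_{a\ge1}Rx_a$.

\begin{prop}\label{p:tor}
For all $r\ge0$ we have $H^{n-r}(G_{B_n},R_{q,t})\cong\Tor^D_r(R,M)_n$.
\end{prop}

\begin{proof}
As $D_+$ and $M$ are free over $R$, the right hand side is the homology in
weight $n$ of the normalized bar complex. Its term of degree $r$ is
$D_+^{\otimes r}\otimes M$ (tensor products over $R$), and its boundary is
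\[
\partial(f_1\otimes\cdots\otimes f_{r+1})=
\sum_{i=1}^r(-1)^i f_1\otimes\cdots\otimes f_if_{i+1}\otimes\cdots\otimes f_{r+1}.
\]
Let $\Gamma\subset\{1,\dots,n\}$ have complement $j_1<\dots<j_r$. Put $j_0=0$,
$a_i=j_i-j_{i-1}$ and $b=n-j_r$. The subgroup generated by $\Gamma$ has type
$A_{a_1-1}\times\dots\times A_{a_r-1}\times B_b$, so by \eqref{e:poincare}
\[
e_\Gamma:=x_{a_1}\otimes\cdots\otimes x_{a_r}\otimes y_b
=\frac{x^{a_1}\otimes\cdots\otimes x^{a_r}\otimes x^b}{W_\Gamma(q,t)}.
\]
These elements form a basis of the bar complex in weight $n$. Multiplying the
factors in positions $i$ and $i+1$ corresponds to adding $j_i$ to $\Gamma$,
and therefore
\[
\partial e_\Gamma=\sum_{i=1}^r(-1)^i\,
\frac{W_{\Gamma\cup\{j_i\}}(q,t)}{W_\Gamma(q,t)}\,e_{\Gamma\cup\{j_i\}}.
\]
Exactly $j_i-i$ elements of $\Gamma$ are smaller than $j_i$. Hence the map
$\Gamma\mapsto(-1)^{\sum_{j\in\Gamma}j}e_\Gamma$ carries $\delta$ to
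$\partial$, and Theorem \ref{t:salvetti} applies.
\end{proof}

The next lemma is the key step. For $d\ge2$ put
\[
Q_d=D/(\ph_d,x),\qquad z_d=\frac{[d]}{\ph_d}\,x_d\in D.
\]

\begin{lem}\label{l:ses}
Multiplication by the elements $z_d$ defines an exact sequence of graded
$D$--modules
\begin{equation}\label{e:ses}
0\longrightarrow\bigoplus_{d\ge2}Q_d(-d)\longrightarrow D/xD
\longrightarrow R\longrightarrow0.
\end{equation}
\end{lem}

\begin{proof}
The map is well defined because $\ph_dz_d=[d]x_d=x\,x_{d-1}$ lies in $xD$.
Exactness in weight $0$ is clear, so let $m\ge1$.

By \eqref{e:x}, $(D/xD)_m$ is $R/([m])$, generated by $x_m$. By Lemma
\ref{l:cyc}(a), $Q_d(-d)_m$ is $R_d$, generated by $x_{m-d}$, if $d\mid m$,
and is zero otherwise. So in weight $m$ we have a map
\[
\bigoplus_{d\mid m}R_d\longrightarrow R/([m])\cong\bigoplus_{d\mid m}R_d.
\]
By Lemma \ref{l:cyc}(b) it sends each summand to itself. Since
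$z_dx_{m-d}=c_{m,d}\,x_m$, it acts on $R_d$ as multiplication by $c_{m,d}$,
which is a unit by Lemma \ref{l:cyc}(c).
\end{proof}

Now set $T^d_s=\Tor^D_s(Q_d(-d),M)_n$. The module $T_0^d$ is generated by
$1\otimes y_{n-d}$ if $d\le n$, and is zero if $d>n$.

\begin{lem}\label{l:T}
The nonzero modules $T^d_s$ are the following.
\begin{enumerate}
\item[(i)] If $d\nmid n$: $T^d_{2j}\cong\{d\}_{n-1}$ for $j\ge0$ and
$(j+1)d\le n$.
\item[(ii)] If $d\mid n$: $T^d_0\cong R_d$, and $T^d_{2j-1}\cong P_d$ for
$j\ge1$ and $(j+1)d\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\oD=D/\ph_dD$ and $\oM=M/\ph_dM$. By \eqref{e:x} and Lemma
\ref{l:cyc}(a), the map $x\colon\oD_{b-1}\to\oD_b$ is zero if $d\mid b$ and
bijective otherwise. So $\oD$ is a free module over $R_d[x]/(x^d)$, with basis
$x_0,x_d,x_{2d},\dots$, and the sequence
\[
0\longleftarrow Q_d\longleftarrow\oD\xleftarrow{\ x\ }\oD
\xleftarrow{\ x^{d-1}\ }\oD\xleftarrow{\ x\ }\oD
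\xleftarrow{\ x^{d-1}\ }\cdots
\]
is exact. Since $\ph_d$ acts injectively on $D$ and on $M$, we have
$\Tor^D_s(\oD,M)=0$ for $s>0$. This resolution can therefore be used to
compute $\Tor^D_*(Q_d,M)$. It follows that $T^d_*$ is the homology of
\begin{equation}\label{e:periodic}
\oM_{n-d}\xleftarrow{\ x\ }\oM_{n-d-1}\xleftarrow{\ x^{d-1}\ }\oM_{n-2d}
\xleftarrow{\ x\ }\oM_{n-2d-1}\xleftarrow{\ x^{d-1}\ }\cdots
\end{equation}
Here $\oM_b=R_d\,y_b$ for $b\ge0$ and $\oM_b=0$ for $b<0$. With
$m=n-(j+1)d$, the terms of degrees $2j$ and $2j+1$ are $\oM_m$ and
$\oM_{m-1}$. We read off the maps from \eqref{e:x} and Lemma
\ref{l:cyc}(a),\,(d).

(i) Let $d\nmid n$, so that $m\ne0$. If $m<0$, both $\oM_m$ and $\oM_{m-1}$
vanish. If $m>0$, the map $x\colon\oM_{m-1}\to\oM_m$ is multiplication by
$[m]u_{m-1}$, a unit times $u_{n-1}$. It is injective with cokernel
$\{d\}_{n-1}$. The maps $x^{d-1}$ take values in the kernels of the maps $x$,
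so they are zero.

(ii) Let $d\mid n$. The maps $x$ in \eqref{e:periodic} are zero, because
$[m]=0$ in $R_d$ when $m>0$. Hence $T_0^d=\oM_{n-d}\cong R_d$. For $j\ge1$,
the differential from degree $2j$ to degree $2j-1$ is
$x^{d-1}\colon\oM_m\to\oM_{m+d-1}$. If $m<0$, then $m\le-d$ and both modules
vanish. If $m\ge0$, this map is multiplication by
\[
[m+1]\cdots[m+d-1]\;u_m\cdots u_{m+d-2},
\]
a unit times $u_0\cdots u_{d-2}$. It is injective with cokernel $P_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $H^i$ for $H^i(G_{B_n},R_{q,t})$. Since $x$ acts injectively on $D$ and
on $M$, we have $\Tor^D_r(D/xD,M)=0$ for $r>0$. For $r=0$ we get $M/xM$, which
in weight $n$ is $R/([n]u_{n-1})$ by \eqref{e:x}. Apply $\Tor^D_*(-,M)_n$ to
\eqref{e:ses} and use Proposition \ref{p:tor}. The long exact sequence gives
\[
H^{n-r}\cong\bigoplus_dT^d_{r-1}\qquad\text{for }r\ge2.
\]
By Lemma \ref{l:T}, this is the theorem in all degrees $i\le n-2$.

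The remaining part of the long exact sequence is
\[
0\longrightarrow H^{n-1}\longrightarrow\bigoplus_{d\le n}T^d_0
\xrightarrow{\ \alpha\ }R/([n]u_{n-1})\longrightarrow H^n\longrightarrow0.
\]
The map $\alpha$ sends the generator of $T^d_0$ to
\[
z_d\,y_{n-d}=\bigl(c_{n,d}\,u_{n-d}\cdots u_{n-2}\bigr)\,u_{n-1}\,y_n,
\]
by \eqref{e:product}. So its image lies in the submodule
\[
U=(u_{n-1})/([n]u_{n-1})\cong R/([n])\cong\bigoplus_{d\mid n}R_d.
\]
As $\ph_d$ kills $T^d_0$, Lemma \ref{l:cyc}(b) shows that $\alpha$ vanishes on
$T^d_0$ if $d\nmid n$, and maps $T^d_0\cong R_d$ to the summand $R_d$ of $U$
if $d\mid n$. In the second case it is multiplication by a unit times
$u_0\cdots u_{d-2}$, by Lemma \ref{l:cyc}(c),\,(d), so it is injective with
cokernel $P_d$. We conclude that
\[
H^{n-1}\cong\bigoplus_{d\nmid n,\ d\le n}\{d\}_{n-1},
\]
and that there is an exact sequence
\[
0\longrightarrow\bigoplus_{d\mid n}P_d\longrightarrow H^n
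\longrightarrow\{1\}_{n-1}\longrightarrow0.
\]
The element $u_{n-1}$ kills the right hand term. It acts invertibly on the
left hand term by Lemma \ref{l:cyc}(d), since $n-1\equiv d-1\pmod d$ when
$d\mid n$. Hence the kernel of $u_{n-1}$ on $H^n$ maps isomorphically onto
$\{1\}_{n-1}$, and the sequence splits.
\end{proof}

\section{Some consequences}

The cohomology of the braid groups is an input of the proof in \cite{CMS2}.
Here it follows from the same sequence \eqref{e:ses}.

\begin{cor}[\cite{Fr,Ma,DPS}]
Let $n\ge2$, and let the standard generators of $\mathrm{Br}_n$ act on
$\Q[q^\pmu]$ by $-q$. Then $H^*(\mathrm{Br}_n,\Q[q^\pmu])$ is the direct sum,
over the pairs $d\ge2$, $h\ge1$ with $n=hd$ or $n=hd+1$, of one copy of
$\Q[q^\pmu]/(\ph_d)$ in degree $h(d-2)+1$.
\end{cor}

\begin{proof}
The variable $t$ plays no role in $D$ or in \eqref{e:ses}, so in this proof we
take $R=\Q[q^\pmu]$. We replace $M$ by the $D$--module $R$. The proof of
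Proposition \ref{p:tor}, restricted to the subsets with $j_r=n$, gives
$H^{n-r}(\mathrm{Br}_n,R)\cong\Tor^D_r(R,R)_n$. The modules
$\Tor^D_*(D/xD,R)$ lie in weights $0$ and $1$, so \eqref{e:ses} yields
\[
H^{n-r}(\mathrm{Br}_n,R)\cong\bigoplus_d\Tor^D_{r-1}(Q_d(-d),R)_n.
\]
The complex \eqref{e:periodic} now has at most one nonzero term. It is $R_d$,
in degree $2h-2$ if $n=hd$ and in degree $2h-1$ if $n=hd+1$. In both cases
$n-r=h(d-2)+1$.
\end{proof}

Setting $q=-1$ in Theorem \ref{t:main} gives a result for which \cite{CMS1}
uses a second spectral sequence.

\begin{cor}[{\cite[Theorem 4.2]{CMS1}}]\label{c:rational}
Let $\Q[t^\pmu]$ be the $G_{B_n}$--module $R_{q,t}/(1+q)$. Then
\[
H^i(G_{B_n},\Q[t^\pmu])\cong
\begin{cases}
\Q[t^\pmu]/(1+t)&\text{if } 1\le i\le n-1,\text{ or if } i=n \text{ is odd},\\
\Q[t^\pmu]/(1-t^2)&\text{if } i=n \text{ is even},\\
0&\text{otherwise.}
\end{cases}
\]
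\end{cor}

\begin{proof}
With $H^i=H^i(G_{B_n},R_{q,t})$, multiplication by $1+q$ on $R_{q,t}$ gives
exact sequences
\[
0\to H^i/(1+q)H^i\to H^i(G_{B_n},\Q[t^\pmu])\to
\ker(1+q\colon H^{i+1}\to H^{i+1})\to0.
\]
The element $1+q$ is invertible on $\{d\}_k$ for $d\ge3$. It is injective on
$\{1\}_{n-1}$, with cokernel $\Q[t^\pmu]/(1-(-1)^nt)$. The remaining summands
in Theorem \ref{t:main} are one copy of $\{2\}_0=\Q[t^\pmu]/(1+t)$ in each
even degree $i$ with $2\le i\le n$, and $1+q$ kills them. So in each degree at
most one of the outer terms is nonzero, and the formula follows.
\end{proof}

\begin{rem}
In \cite{CMS1}, Shapiro's lemma and a degree shift transfer Theorem
\ref{t:main} and Corollary \ref{c:rational} to the affine Artin group
$G_{\tilde A_{n-1}}$, and to the braid group with coefficients in the
representation of Tong, Yang and Ma \cite{TYM}. Those deductions use only the
statements, so they apply unchanged.
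\end{rem}

\end{document}
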